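\documentclass[12pt, leqno]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\db}{\overline{\partial}}
\newcommand{\F}{{\cal F}}
\newcommand{\zb}{\overline{z}}
\newcommand{\hd}[1]{\par\medskip\noindent{\bf #1}}
\newcommand{\pf}{\par\medskip\noindent{\em Proof.} }
\newcommand{\sect}[1]{\bigskip\begin{center}{\bf #1}\end{center}}

\begin{document}

\begin{center}
{\bf \Large On Abel's theorem for foliations of $3$-manifolds by Riemann surfaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.2cm}

{\small
Abstract: We study which transverse links in a closed $3$-manifold foliated by Riemann surfaces are divisors of smooth leafwise meromorphic functions. Firstly, we define abelian integrals over surfaces bounded by the link, and show that the analogue of Abel's theorem holds whenever the foliation has non-trivial holonomy and no compact leaf. Secondly, for a foliation defined by a closed $1$-form, we show that it holds if and only if the period group is cyclic or Diophantine. Finally, we prove a Jacobi inversion theorem for foliations without holonomy. No assumption is made on the complex structures of the leaves.}

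\sect{Introduction}

A foliation by Riemann surfaces of a compact space has a function theory which resembles that of a compact Riemann surface. Existence theorems for meromorphic functions and projective embeddings were obtained by Ghys ([Gh]), Ohsawa and Sibony ([OS]) and Deroin ([De]). In those theorems the zeros and poles cannot be prescribed. On a compact Riemann surface the problem of prescribing them is solved by Abel's theorem: a divisor is principal if and only if it bounds a $1$-chain over which all holomorphic $1$-forms have integral zero. This paper treats the corresponding problem for foliated $3$-manifolds, that is, the second Cousin problem on closed Levi-flat CR $3$-manifolds.

Let $\F$ be a smooth, transversely oriented foliation by Riemann surfaces of a connected closed $3$-manifold $M$. A divisor $D$ is a link transverse to $\F$ with integer multiplicities. An abelian differential is a closed current of the local form $h(z,t)\,dz\wedge dt$, where $h$ is holomorphic in the leaf coordinate $z$ and a distribution in the transverse coordinate $t$. We say that {\em Abel's theorem holds} for $\F$ if the following two conditions are equivalent for every $D$:

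\medskip\noindent
(P) $D$ is the divisor of a smooth leafwise meromorphic function on $M$.\\
(A) $D$ bounds an integral $2$-chain $C$ such that $\int_C\eta=0$ for all abelian differentials $\eta$.

\medskip\noindent
Condition (P) always implies (A). The difficulty in the converse is that the leafwise operator $\db$ is not elliptic on $M$, so that its range need not be closed. Our results are as follows.

\medskip
1) If $\F$ has no compact leaf and some leaf has non-trivial holonomy, then Abel's theorem holds (Theorem 5.1). In particular it holds for every smooth, transversely oriented taut foliation of a rational homology sphere, with any leafwise complex structure.

2) If $\F$ has neither holonomy nor compact leaves, it has a period group $\Lambda\subset\mathbb{R}$ of rank at least two. Abel's theorem holds if $\Lambda$ is Diophantine. It fails if $\Lambda$ is Liouville, provided that $\F$ is defined by a smooth closed $1$-form or that $\Lambda$ has rank two (Theorem 5.1). This gives a complete answer for foliations defined by closed $1$-forms, and so for Deninger's foliated dynamical systems ([Dn]) whose flow is everywhere transverse (Corollary 5.3).

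3) For foliations without holonomy, Diophantine or not, Jacobi inversion holds: the functional on abelian differentials given by any smooth $(0,1)$-form is integration over a $2$-chain bounded by a divisor (Theorem 4.2.2).

\medskip
We do not treat foliations with compact leaves, except for fibrations. Among the others, one class remains undecided: no holonomy, $\Lambda$ Liouville of rank at least three, and no smooth closed defining form. For this class we prove only that Abel's theorem is equivalent to the closedness of the range of $\db$.

The closest earlier results known to us concern the linear problem. El Kacimi Alaoui and Slim\`ene computed the leafwise Dolbeault cohomology of particular foliations ([ES]). \'Alvarez L\'opez and Kordyukov proved a Hodge decomposition for the reduced leafwise cohomology of Riemannian foliations ([AK]). Ara\'ujo, Dattori da Silva, de Lessa Victor and Novelli showed that the leafwise differential on functions, for the foliation of a closed $1$-form, has closed range exactly when the form is not Liouville ([ADLN]). The last two works rely on an invariant transverse metric, whereas the foliations in 1) do not even have an invariant transverse measure. For these we use the contraction theorem of Deroin and Kleptsyn ([DK]). It makes the normal bundle positive, so that the transverse derivatives of a function are sections of negative line bundles.

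The paper is arranged as follows. In Section 1, we define abelian integrals. In Section 2, we collect facts on the transverse structure and construct suitable defining forms. In Section 3, we study the range of $\db$. In Section 4, we prove a vanishing theorem and Jacobi inversion. In Section 5, we prove Abel's theorem.

\sect{1. Divisors and abelian integrals}

In this section, we define the objects in (P) and (A) and express both conditions in terms of $\db$. Our reference for foliations is [CC].

Throughout, $M$ is a connected closed $3$-manifold, and $\F$ is given by a $C^\infty$ atlas of coordinates $(z,t)\in\mathbb{C}\times\mathbb{R}$ with transition maps $(f(z,t),g(t))$, where $f$ is holomorphic in $z$ and $g'>0$. We orient $M$ by $i\,dz\wedge d\zb\wedge dt$. Let $A$ and $A^{0,1}$ be the Fr\'echet spaces of smooth complex functions and of smooth leafwise $(0,1)$-forms. We write $d_\F=\partial+\db$ for the leafwise differential, so that
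$$\db:A\longrightarrow A^{0,1};\qquad \db u=u_{\zb}\,d\zb .$$
Closed transversals are embedded and oriented by $t$.

\hd{Lemma 1.1.} {\em A closed transversal $\gamma$ has a neighborhood $V$ with foliated coordinates $(z,t)\in\{|z|<1\}\times\mathbb{R}/\mathbb{Z}$ in which $\gamma=\{z=0\}$.}

\pf A thin neighborhood of $\gamma$ is fibered over $\gamma=\mathbb{R}/\mathbb{Z}$ by discs in leaves. Choose a nowhere zero section $e$ of $T\F|_\gamma$. In a chart where $\gamma=\{z=a(t)\}$, the function $(z-a(t))/dz(e(t))$ is leafwise holomorphic, vanishes on $\gamma$ and has derivative $1$ on $e$. These properties survive gluing by a partition of unity in $t$. A constant multiple of the resulting function is the required coordinate. $\Box$

\medskip
We call $V$ a {\em tube} around $\gamma$.

\hd{Definition 1.2.} A {\em divisor} is a finite sum $D=\sum n_j\gamma_j$ of disjoint closed transversals with $n_j\in\mathbb{Z}$. We put $|D|=\bigcup\gamma_j$ and fix disjoint tubes $V_j$. A {\em weak solution} of $D$ is a smooth map $u:M\setminus|D|\to\mathbb{C}^\times$ such that $z^{-n_j}u$ extends to a smooth nowhere zero function on $V_j$ for each $j$. Then
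$$\alpha_u:=\frac{1}{2\pi i}\,\frac{\db u}{u}$$
extends to an element of $A^{0,1}$. We say that $D$ is {\em principal}, or satisfies (P), if it has a weak solution with $\alpha_u=0$.

\hd{Definition 1.3.} An {\em abelian differential} is a continuous linear functional $\eta$ on $A^{0,1}$ which vanishes on $\db A$.

\medskip
We regard $\eta$ as a closed current of degree $2$ by $\int_M\eta\wedge\theta:=\eta(\theta^{0,1})$, where $\theta^{0,1}$ is the $(0,1)$-part of the restriction of a $1$-form $\theta$ to the leaves. On a tube we have $\eta=h\,dz\wedge dt$ for a distribution $h$ with $h_{\zb}=0$. By Weyl's lemma, $h$ is a holomorphic function of $z$ with values in the distributions on $\mathbb{R}/\mathbb{Z}$. Hence $\eta=d(H\,dt)$ there, where $H=\int_0^zh\,dz$, and $H/z$ is again holomorphic in $z$.

Let $H_j$ be this primitive on $V_j$, and let $\chi_j\in C_c^\infty(V_j)$ be equal to $1$ near $\gamma_j$. The closed current
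$$\eta_D:=\eta-\sum_jd(\chi_jH_j\,dt)$$
has compact support in $M\setminus|D|$. So it has a class $[\eta_D]\in H^2(M,|D|;\mathbb{C})$.

\hd{Definition 1.4.} For an integral $2$-chain $C$ with $\partial C=D$, we define the {\em abelian integral} by $\int_C\eta:=\langle[\eta_D],[C]\rangle$.

\medskip
If $\eta$ is smooth, this is the usual integral by Stokes' theorem, because $H_j$ vanishes on $\gamma_j$.

\hd{Lemma 1.5.} {\em Under the duality $H_2(M,|D|;\mathbb{Z})\simeq H^1(M\setminus|D|;\mathbb{Z})$, the classes of the chains $C$ with $\partial C=D$ correspond to the classes $[du/2\pi iu]$ of the weak solutions $u$ of $D$. If $C$ corresponds to $u$, then}
$$\int_C\eta=\eta(\alpha_u)$$
{\em for every abelian differential $\eta$. In particular, the abelian integral does not depend on the tubes or on the $\chi_j$.}

\pf The classes with boundary $D$ correspond to the classes taking the value $n_j$ on the meridian of $\gamma_j$. Every weak solution has such a class. Conversely, such a class is represented by a smooth map $u:M\setminus|D|\to\mathbb{C}^\times$. After a homotopy, we have $u=z^{n_j}e^{2\pi im_jt}$ with $m_j\in\mathbb{Z}$ on a tube $V_j'\subset V_j$ containing the support of $\chi_j$. This $u$ is a weak solution.

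If $u'$ is another weak solution in the same class, then $u'/u$ extends to $M$. It is null-homotopic, since $H^1(M;\mathbb{Z})\to H^1(M\setminus|D|;\mathbb{Z})$ is injective. Hence $\alpha_{u'}-\alpha_u\in\db A$, and it suffices to prove the formula for $u$.

Put $\theta=du/2\pi iu$, so that $\int_C\eta=\int_M\eta_D\wedge\theta$. Let $\kappa_j\in C^\infty_c(V_j')$ be equal to $1$ near the support of $\chi_j$. On $V_j$ we have $\eta_D=d((1-\chi_j)H_j\,dt)$, and therefore
$$\int_M\eta_D\wedge\kappa_j\theta=\frac{n_j}{2\pi i}\int_M\frac{H_j}{z}\,dt\wedge d\kappa_j\wedge dz=0,$$
because $H_j/z$ is holomorphic in $z$. Since $\alpha_u=0$ on each $V'_j$, we obtain
$$\int_M\eta_D\wedge\theta=\int_M\eta\wedge\Big(1-\sum_j\kappa_j\Big)\theta=\eta(\alpha_u).\quad\Box$$

\hd{Proposition 1.6.} {\em A divisor $D$ satisfies} (P) {\em if and only if it has a weak solution $u$ with $\alpha_u\in\db A$. It satisfies} (A) {\em if and only if it has a weak solution $u$ with $\alpha_u$ in the closure of $\db A$. In particular,} (P) {\em implies} (A), {\em and Abel's theorem holds if $\db A$ is closed.}

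\pf If $\alpha_u=\db g$, then $f=ue^{-2\pi ig}$ is a weak solution with $\alpha_f=0$. This gives the first assertion. The second follows from Lemma 1.5 and the Hahn-Banach theorem. $\Box$

\hd{Remark 1.7.} The use of weak solutions is taken from the classical proof of Abel's theorem in [Fo; \S 20].

\sect{2. The transverse structure}

In this section, we divide foliations without compact leaves into two classes, and find defining forms adapted to each class.

\hd{2.1. Holonomy and the period group.} The following consequence of Sacksteder's work is well known.

\hd{Lemma 2.1.1.} {\em If $\F$ has no compact leaf and has a non-zero transverse invariant measure $\mu$, then $\F$ is without holonomy.}

\pf A leaf carrying an atom would be compact, so $\mu$ has no atom. The support of $\mu$ contains a minimal set, which is either exceptional or all of $M$. An exceptional minimal set contains a fixed point of a holonomy contraction ([Sa]), and a small transverse interval around that point has measure zero. Hence $\mu$ has full support. An increasing germ which fixes a point and preserves such a measure is the identity. $\Box$

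\hd{Theorem 2.1.2} (Novikov, Sacksteder; cf. [Sa], [CC; Chapter 9], [HH; Chapter VIII]). {\em Suppose that $\F$ has neither holonomy nor compact leaves. Then every leaf is dense. The leaves in the universal cover are the fibers of a smooth submersion $\tau:\widetilde M\to\mathbb{R}$, and the induced smooth action of $\pi_1(M)$ on $\mathbb{R}$ is topologically conjugate to an action by translations.}

\medskip
The translation lengths form a finitely generated subgroup $\Lambda\subset\mathbb{R}$ of rank at least two. It is well defined up to a scalar and is called the {\em period group}. If $\F$ is defined by a smooth closed $1$-form, we take for $\tau$ a primitive of this form, and $\Lambda$ is its group of periods.

\hd{Definition 2.1.3.} Let $\lambda_0,\dots,\lambda_d$ be a basis of $\Lambda$. We call $\Lambda$ {\em Diophantine} if there are $c,N>0$ such that
$$\max_{0\le j\le d}{\rm dist}(\xi\lambda_j,\mathbb{Z})\ge c\,|\xi|^{-N}\quad\mbox{for all real }\xi\mbox{ with }|\xi|\ge1,$$
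and {\em Liouville} otherwise. The left side is positive for $\xi\neq0$, so the condition depends neither on the scalar nor on the basis.

\medskip
We may choose the smooth coordinate on $\mathbb{R}$ so that $\lambda_0$ acts by $t\mapsto t+1$. Then $\lambda_1,\dots,\lambda_d$ induce commuting smooth diffeomorphisms
$$f_1,\dots,f_d\quad\mbox{of}\quad\mathbb{R}/\mathbb{Z}\leqno{(2.1.4)}$$
with the irrational rotation numbers $\lambda_j/\lambda_0$. We also fix a finite covering of $M$ by small foliated charts $U_a$, a lift of each $U_a$ to $\widetilde M$, and a subordinate partition of unity $\rho_a$. Let $t_a:U_a\to\mathbb{R}$ be induced by $\tau$. On $U_a\cap U_b$, the functions $t_a$ and $t_b$ differ locally by the action of one of finitely many elements of $\Lambda$.

\hd{Theorem 2.1.5} ([Y] for $d=1$, [FK] for $d\ge2$). {\em Commuting smooth orientation preserving diffeomorphisms of the circle are simultaneously smoothly conjugate to rotations, if their rotation numbers $\theta_1,\dots,\theta_d$ satisfy $\max_j{\rm dist}(k\theta_j,\mathbb{Z})\ge c|k|^{-N}$ for some $c,N>0$ and all integers $k\ne0$.}

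\hd{Corollary 2.1.6.} {\em If $\Lambda$ is Diophantine, $\F$ is defined by a smooth closed $1$-form.}

\pf Theorem 2.1.5 applies to (2.1.4) and gives a smooth invariant length form on the circle. Its pull-back by $\tau$ descends to $M$. $\Box$

\hd{2.2. Defining forms.} A positive defining form of $\F$ is written locally as $\omega=e^\varphi dt$. A change of chart adds a function of $t$ to $\varphi$, so the leafwise derivatives of $\varphi$ are globally defined. Fix a leafwise area form $\sigma$, and define the leafwise Laplacian by $i\partial\db v=(\Delta v)\sigma$. A probability measure $m$ on $M$ is {\em harmonic} if $\int\Delta v\,dm=0$ for all smooth $v$. The support of a harmonic measure is a union of leaves ([Ga]).

\hd{Lemma 2.2.1.} {\em Let $b$ be a continuous real function with $\int b\,dm>0$ for every harmonic measure $m$. Then $b+\Delta v>0$ for some smooth real function $v$.}

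\pf Otherwise the affine space $\{b+\Delta v\}$ misses the open cone of positive continuous functions. The Hahn-Banach theorem then gives a harmonic measure with $\int b\,dm\le0$. $\Box$

\medskip
The integral $\int\Delta\varphi\,dm$ is, up to a positive factor, the Lyapunov exponent of the holonomy along leafwise Brownian paths ([Ca]). We use the theorem of Deroin and Kleptsyn in the following form.

\hd{Theorem 2.2.2} ([DK]). {\em If $\F$ has no non-zero transverse invariant measure, then $\int\Delta\varphi\,dm<0$ for every harmonic measure $m$.}

\hd{Proposition 2.2.3.} {\em Suppose that $\F$ has no compact leaf.}\\
(1) {\em If $\F$ has non-trivial holonomy, there is a defining form with $\Delta\varphi<0$ everywhere.}\\
(2) {\em If $\F$ is without holonomy, there are defining forms for which the leafwise derivatives of $\varphi$ of orders one and two are uniformly as small as we wish.}

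\pf (1) By Lemma 2.1.1 and Theorem 2.2.2, Lemma 2.2.1 applies to $b=-\Delta\varphi$. We replace $\omega$ by $e^{-v}\omega$.

(2) Each $f_j$ in (2.1.4) is uniquely ergodic, so $n^{-1}\log(f_j^n)'$ converges uniformly to a constant. This constant is $0$, because $(f_j^n)'$ has integral $1$. For $m\in\mathbb{Z}^d$ put $f^m=f_1^{m_1}\cdots f_d^{m_d}$, and set
$$w_n=n^{-d}\sum_{m\in\{0,\dots,n-1\}^d}\log(f^m)'.$$
Then $w_n\circ f_j+\log f_j'-w_n$ is an average of functions $n^{-1}\log(f_j^n)'\circ f^m$, so it tends to $0$ uniformly. Hence the forms $\omega_a=e^{w_n(t_a)}dt_a$ satisfy $\omega_a=e^{c_{ab}}\omega_b$, where $d_\F c_{ab}=0$ and $c_{ab}\to0$ uniformly as $n\to\infty$. The formula
$$\omega=\exp\Big(\sum_a\rho_ac_{ab}\Big)\omega_b\quad\mbox{on }U_b$$
gives a global defining form. The leafwise derivatives of its $\varphi$ are sums of products of the $c_{ab}$ with leafwise derivatives of the fixed functions $\rho_a$. $\Box$

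\hd{Remark 2.2.4.} The assertion (1) says that the normal bundle is positive along the leaves. This consequence of [DK] is known (cf. [DD], [Z]). The averaging in (2) goes back to Herman, and was used for group actions by Navas ([Na]).

\sect{3. The range of the leafwise Cauchy-Riemann operator}

In this section, we study whether $\db A$ is closed in $A^{0,1}$.

\hd{3.1. Basic formulas.} A {\em CR line bundle} is a smooth complex line bundle with leafwise holomorphic transition functions. For a section $v$, we write $\|v\|$ for the $L^2$-norm, $\|v\|_k$ for the norm of the Sobolev space $H^k(M)$, and $\|v\|_\F$ for the $L^2$-norm of $v$ together with its first leafwise derivatives. Different smooth metrics give equivalent norms. Vector fields act on sections through a fixed connection.

\hd{Lemma 3.1.1} ({\em Bochner-Kodaira identity}). {\em Let $G$ be a CR line bundle with a Hermitian metric, locally $|v|^2e^{-\psi}$. Let $\omega=e^\varphi dt$ be a defining form, and put $\Psi=\psi-\varphi$. Then every smooth section $v$ satisfies}
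$$\int_M|v_z-\Psi_zv|^2e^{-\Psi}=\int_M|v_{\zb}|^2e^{-\Psi}+\int_M\Psi_{z\zb}\,|v|^2e^{-\Psi},$$
{\em where each integrand is multiplied by $i\,dz\wedge d\zb\wedge dt$.}

\pf The three $3$-forms are independent of the chart and the frame. By a partition of unity, it suffices to check the polarized identity when one of the two sections is supported in a chart. There the adjoint of $\partial_{\zb}$ for the weight $e^{-\Psi}$ is $-(\partial_z-\Psi_z)$, and $[\partial_z-\Psi_z,\partial_{\zb}]=\Psi_{z\zb}$. $\Box$

\medskip
For a function $v$ and an integer $k\ge0$, the local functions $e^{k\varphi}v$ define a section of the $k$-th power of the conormal bundle. Applying Lemma 3.1.1 with $\psi=2k\varphi$, and using the volume form $\sigma\wedge\omega$, we get
$$\|(\db+k\,\db\varphi)v\|^2=\|(\partial-(k-1)\partial\varphi)v\|^2-(2k-1)\int_M\Delta\varphi\,|v|^2\,\sigma\wedge\omega.\leqno{(3.1.2)}$$

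Next, let $X$ be a real vector field with $\omega(X)=1$. For a complex vector field $Y$ tangent to the leaves, we have $\omega([X,Y])=Y\varphi$. So $XY-(Y+Y\varphi)X$ is a leafwise differential operator of order at most one. By induction,
$$X^kY=(Y+k\,Y\varphi)X^k+\sum_{j<k}L_jX^j,\leqno{(3.1.3)}$$
where the $L_j$ are leafwise differential operators of order at most one with smooth coefficients.

Finally, a real covector which annihilates $X$ and $\partial_{\zb}$ is zero. Thus $X^k$ and $\db$ form an overdetermined elliptic system, and for $k\ge1$ we have
$$\|u\|_k\le C_k\big(\|X^ku\|+\|\db u\|_{k-1}+\|u\|\big)\qquad(u\in A).\leqno{(3.1.4)}$$

\hd{3.2. Foliations with holonomy.} The point is that the last term of (3.1.2) changes its sign between $k=0$ and $k=1$.

\hd{Theorem 3.2.1.} {\em Suppose that $\F$ has non-trivial holonomy and no compact leaf. Then, for every $k$,}
$$\|u\|_k\le C_k\big(\|\db u\|_k+\|u\|\big)\qquad(u\in A),$$
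{\em and $\db A$ is closed.}

\pf Take $\omega$ as in Proposition 2.2.3 (1). The case $k=0$ of (3.1.2) gives
$$\|u\|_\F\le C(\|\db u\|+\|u\|).$$
For $k\ge1$, both terms on the right of (3.1.2) are non-negative, and the second dominates a multiple of $\|v\|^2$. Hence
$$\|v\|_\F\le C_k\|(\db+k\,\db\varphi)v\|.$$
We put $v=X^ku$, and apply (3.1.3) to finitely many leafwise vector fields of type $(0,1)$ without a common zero. We obtain
$$\|X^ku\|_\F\le C_k\Big(\|\db u\|_k+\sum_{j<k}\|X^ju\|_\F\Big).$$
Induction on $k$ and (3.1.4) give the asserted estimate.

Now let $\db u_n\to\alpha$ in $A^{0,1}$. By the estimate and Rellich's theorem, ${\rm Ker}\,\db$ is finite dimensional, so we may take $u_n$ to be $L^2$-orthogonal to it. Suppose that $\|u_n\|\to\infty$ along a subsequence. Then $u_n/\|u_n\|$ is bounded in every $H^k$, so a further subsequence converges in $A$. Its limit has norm $1$, lies in ${\rm Ker}\,\db$ and is orthogonal to ${\rm Ker}\,\db$, which is absurd. Hence $u_n$ is bounded in $L^2$, and so in every $H^k$. A subsequence converges in $A$ to a solution of $\db u=\alpha$. $\Box$

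\hd{Remark 3.2.2.} The relation between the normal bundle and transverse regularity is familiar for Levi-flat manifolds, where it limits the smoothness of CR sections (cf. [OS], [Ad]). Here it supplies an a priori estimate.

\hd{3.3. Foliations without holonomy.} We call $\F$ a {\em fibration} if its leaves are the fibers of a smooth bundle $M\to S^1$.

\hd{Theorem 3.3.1.} {\em Suppose that $\F$ is a fibration, or that it has neither holonomy nor compact leaves and $\Lambda$ is Diophantine. Then $\db A$ is closed.}

\pf In both cases there is a closed defining form $\omega$ (Corollary 2.1.6), so that $d_\F\varphi=0$. Then (3.1.2) reads $\|\db v\|=\|\partial v\|$, and on functions the $L_j$ in (3.1.3) are leafwise vector fields. Induction on $k$ gives $\|d_\F X^ku\|\le C_k\|\db u\|_k$. Applying (3.1.4) to $Yu$ for leafwise vector fields $Y$, and using (3.1.3) again, we get
$$\|d_\F u\|_k\le C_k(\|\db u\|_k+\|d_\F u\|_{k-1}).$$
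Hence $\|d_\F u\|_k\le C_k\|\db u\|_k$ for all $k$.

Suppose that $\db u_n$ converges. Then $d_\F u_n$ converges in $C^\infty$. It is enough to arrange, by subtracting leafwise constant functions, that $u_n$ converges in $C^\infty$ on a closed transversal $\gamma$ meeting every leaf. Indeed, near any point of $M$, the function $u_n$ is recovered from $u_n|_\gamma$ by integrating $d_\F u_n$ along a smooth family of paths in leaves.

For a fibration, we take a section as $\gamma$ and arrange that $u_n|_\gamma=0$.

In the other case, take any closed transversal $\gamma:\mathbb{R}/\ell\mathbb{Z}\to M$, parametrized by $\omega$-length, and put $g_n=u_n\circ\gamma$. By Theorem 2.1.2, the points $\gamma(t)$ and $\gamma(t+\lambda_j)$ are joined by a path in a leaf, which can be chosen to depend smoothly on $t$ locally. So $g_n(t+\lambda_j)-g_n(t)$ converges in $C^\infty$ for each $j$. Its $k$-th Fourier coefficient is $(e^{2\pi ik\lambda_j/\ell}-1)\widehat g_n(k)$. By Definition 2.1.3, for $k\neq 0$ one of these factors has absolute value at least $c'|k|^{-N}$. Hence $g_n-\widehat g_n(0)$ converges in $C^\infty$. $\Box$

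\medskip
For the converse direction we need a theorem of Avila and Kocsard.

\hd{Theorem 3.3.2} ([AvK]). {\em For a minimal smooth diffeomorphism $f$ of the circle, the operator $g\mapsto g\circ f-g$ has closed range on $C^\infty(\mathbb{R}/\mathbb{Z})$ if and only if the rotation number of $f$ is Diophantine.}

\hd{Theorem 3.3.3.} {\em Suppose that $\F$ has neither holonomy nor compact leaves and that $\Lambda$ is Liouville. If $\F$ is defined by a smooth closed $1$-form, or if $\Lambda$ has rank two, then $\db A$ is not closed.}

\pf Assume that $\db A$ is closed. By the maximum principle and the density of the leaves, ${\rm Ker}\,\db=\mathbb{C}$. By the open mapping theorem, $u_n$ converges in $A/\mathbb{C}$ whenever $\db u_n$ converges.

Let $\F$ be defined by a closed form $\omega$. There are real numbers $\xi_n\to\infty$ with ${\rm dist}(\xi_n\lambda_j,\mathbb{Z})\le\xi_n^{-n}$ for all $j$. So, in a fixed finite dimensional space of closed real $1$-forms, we can find $\beta_n=O(\xi_n^{-n})$ such that $\xi_n\omega+\beta_n$ has integral periods. Put
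$$u_n=\exp\Big(2\pi i\int(\xi_n\omega+\beta_n)\Big).$$
Then $\db u_n=2\pi i\,u_n\beta_n^{0,1}$ has $C^k$-norm $O(\xi_n^{k-n})$, while $du_n$ is unbounded. This is a contradiction.

Let $\Lambda$ have rank two, so that (2.1.4) is a single minimal diffeomorphism $f$ with Liouville rotation number. Suppose that $g_n\circ f-g_n$ converges in $C^\infty$. Then so does $g_n\circ f^m-g_n$ for each $m\in\mathbb{Z}$. Put $u_n=\sum_a\rho_a\,g_n(t_a)$. On $U_b$, the function
$$u_n-g_n(t_b)=\sum_a\rho_a\,(g_n(t_a)-g_n(t_b))$$
converges in $C^\infty$. Hence $\db u_n$ converges, and $u_n-c_n$ converges for suitable constants $c_n$. It follows that $g_n-c_n$ converges on an open interval. Finitely many iterates of this interval cover the circle, so $g_n-c_n$ converges everywhere. This contradicts Theorem 3.3.2. $\Box$

\hd{Remark 3.3.4.} The commutator argument in Theorem 3.3.1 is of the kind used in [AK]. For closed $1$-forms, the statements of Theorems 3.3.1 and 3.3.3 with $d_\F$ in place of $\db$ are proved in [ADLN].

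\sect{4. A vanishing theorem and Jacobi inversion}

In this section, we assume that $\F$ is a fibration, or has neither holonomy nor compact leaves. In both cases the conclusion of Proposition 2.2.3 (2) holds, there is a closed transversal through every point, and every closed transversal meets every leaf. Let $K$ be the CR line bundle of leafwise $(1,0)$-forms. A CR line bundle is {\em positive} if it has a metric $e^{-\psi}$ with $\psi_{z\zb}>0$.

\hd{4.1. A vanishing theorem.} On a general Levi-flat manifold, Ohsawa and Sibony solve the $\db$-equation in the class $C^k$ for a power of a positive bundle which depends on $k$ ([OS]). In our situation, one bundle serves for all $k$.

\hd{Theorem 4.1.1.} {\em If $G$ is a positive CR line bundle, then every smooth leafwise $(0,1)$-form with values in $G\otimes K$ is $\db$ of a smooth section of $G\otimes K$.}

\pf Fix a defining form $e^{\varphi_0}dt$ such that $\Psi=\psi-\varphi_0$ still satisfies $\Psi_{z\zb}>0$. Write $\sigma=i\rho\,dz\wedge d\zb$, and for a section $v$ of $G$ put
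$${\cal L}v=-\rho^{-1}\partial_{\zb}(v_z-\Psi_zv).$$
Since $(v_z-\Psi_zv)\,dz$ is a section of $G\otimes K$, it suffices to solve ${\cal L}v=f$ smoothly for every smooth section $f$ of $G$.

We use the $L^2$-product with the weight $\rho e^{-\Psi}$. Then ${\cal L}$ is formally self-adjoint, and Lemma 3.1.1 gives
$$({\cal L}v,v)\ge c\,\|v\|_\F^2\leqno{(4.1.1.1)}$$
for some $c>0$. So ${\cal L}v=f$ has a unique solution $v$ in the completion $W$ of the smooth sections for $\|\cdot\|_\F$. We fix $k$ and show that $v\in H^k$.

Let $\omega=e^\varphi dt$ be a second defining form, and let $\omega(X)=1$. The operator ${\cal L}$ is a finite sum of products of functions and at most two leafwise vector fields. Hence (3.1.3) gives
$$X^j{\cal L}=({\cal L}+R_j)X^j+\sum_{l<j}L_{jl}X^l,\qquad R_j=e^{-j\varphi}{\cal L}e^{j\varphi}-{\cal L},$$
where the $L_{jl}$ are leafwise operators of order at most two. The operator $R_j$ is leafwise of order one, and its coefficients tend to zero with the first two leafwise derivatives of $\varphi$. We choose $\omega$ so that $\|R_jw\|\le(c/2)\|w\|_\F$ for all $w$ and all $j\le k$. From now on, constants may depend on this choice and on $f$.

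For $\delta>0$, the operator ${\cal L}+\delta X^*X$ is elliptic, self-adjoint and positive. So $({\cal L}+\delta X^*X)v_\delta=f$ has a smooth solution. We apply $X^j$ to this equation and take the product with $w=X^jv_\delta$. Since $X^*+X$ has order zero, $[X^j,X^*X]$ is a combination of $1,X,\dots,X^j$ with smooth coefficients. One integration by parts gives $|(L_{jl}X^lv_\delta,w)|\le C\|X^lv_\delta\|_\F\|w\|_\F$. Dropping the non-negative term $\delta\|Xw\|^2$ and using (4.1.1.1), we obtain
$$\Big(\frac c2-C\delta\Big)\|X^jv_\delta\|_\F\le C\Big(1+\sum_{l<j}\|X^lv_\delta\|_\F\Big)\qquad(0\le j\le k).$$
By induction, these norms stay bounded as $\delta\to0$. A weak limit of $v_\delta$ in $W$ solves ${\cal L}v=f$, so it equals $v$. Hence $X^kv\in L^2$.

Since ${\cal L}v$ is smooth, the wave front set of $v$ lies in the conormal bundle of $\F$, where $X^k$ is elliptic. Therefore $v\in H^k$. As $v$ does not depend on $k$, it is smooth. $\Box$

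\hd{Remark 4.1.2.} The proof combines the elliptic regularization of Kohn and Nirenberg ([KN]) with the method of almost commuting transverse vector fields of Boas and Straube ([BS]).

\hd{4.2. Jacobi inversion.} For a closed transversal $\gamma$, let ${\cal O}(\gamma)$ be the CR line bundle obtained by gluing the trivial bundles over a tube and over $M\setminus\gamma$ by the function $z$. It has a canonical section $s_\gamma$ with a simple zero along $\gamma$. We write $E(m\gamma)=E\otimes{\cal O}(\gamma)^m$. A {\em CR section} is a smooth leafwise holomorphic section.

\hd{Lemma 4.2.1.} {\em Let $E$ be a CR line bundle and $\gamma$ a closed transversal. For some $m$, there is a finite dimensional space $S$ of CR sections of $E(m\gamma)$ which realizes every leafwise $1$-jet at every point of $M$.}

\pf We first show that ${\cal O}(\gamma)$ is positive. Let $\psi(z)$ be smooth and subharmonic, strictly so near $0$, and equal to $\log|z|^2$ for $|z|\ge1/2$. Define a metric by $|s_\gamma|^2=|z|^2e^{-\psi}$ on the tube and $|s_\gamma|=1$ elsewhere. Its curvature is $b\sigma$, where $b\ge0$ everywhere and $b>0$ near $\gamma$. The support of every harmonic measure contains a leaf, and so meets $\gamma$. By Lemma 2.2.1, a conformal change of the metric has positive curvature.

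Let $p\in M$, and let $\gamma'$ be a closed transversal through $p$. In a tube around $\gamma'$, take a local CR frame $e$ of $E(m\gamma)$ near $p$. Put
$$s=\chi_1(t)\chi_2(z)(a_0+a_1z)\,e,$$
where $\chi_1,\chi_2$ are cut-off functions equal to $1$ near $p$. Then $\db s$ vanishes near $\gamma'$, so $s_{\gamma'}^{-2}\,\db s$ is a smooth form with values in $E(m\gamma)(-2\gamma')$. For all large $m$, Theorem 4.1.1 writes it as $\db s'$. The CR section $s-s_{\gamma'}^2s'$ has the prescribed $1$-jet $(a_0,a_1)$ at $p$. Two such sections realize all $1$-jets on a neighborhood of $p$.

The same argument, with $E$ trivial and $\gamma'=\gamma$, shows that for all large $m'$ the CR sections of ${\cal O}(\gamma)^{m'}$ have no common zero on $\gamma$. Off $\gamma$, the section $s_\gamma^{m'}$ does not vanish. Multiplying by these sections, we can raise $m$ to any sufficiently large value without shrinking the neighborhood of $p$. The assertion follows from the compactness of $M$. $\Box$

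\hd{Theorem 4.2.2} ({\em Jacobi inversion}). {\em For every $\alpha\in A^{0,1}$, there are a divisor $D$ and a weak solution $u$ of $D$ with $\alpha_u=\alpha$. In particular, there is an integral $2$-chain $C$, whose boundary is a divisor, such that}
$$\int_C\eta=\eta(\alpha)\quad\mbox{\em for all abelian differentials }\eta.$$

\pf Let $E$ be the product line bundle with the operator $\db-2\pi i\alpha$. The Cauchy transform with a parameter solves $\db g=\alpha$ locally, and the local frames $e^{2\pi ig}$ make $E$ a CR line bundle. Take $\gamma$, $m$ and $S$ as in Lemma 4.2.1.

The pairs $(p,s)\in M\times S$ such that the leafwise $1$-jet of $s$ vanishes at $p$ form a manifold of real dimension $\dim_{\mathbb{R}}S-1$. So do the pairs $(p,s)\in\gamma\times S$ with $s(p)=0$. By Sard's theorem, some $s\in S$ has only simple zeros on the leaves and no zero on $\gamma$. By the implicit function theorem, its zero set is a transverse link $B$ disjoint from $\gamma$.

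By Cauchy's formula, $s/z$ is smooth and nowhere zero on a thin tube around each component of $B$. Hence $u=s/s_\gamma^m$ is a weak solution of $D=B-m\gamma$, and $\db u=2\pi i\alpha u$. The last assertion follows from Lemma 1.5. $\Box$

\sect{5. Abel's theorem}

In this section, we put the preceding results together.

\hd{Theorem 5.1.} {\em Suppose that $\F$ has no compact leaf or is a fibration. Then Abel's theorem holds for $\F$ if and only if $\db A$ is closed. Moreover, we have the following.}\\
(1) {\em If $\F$ has non-trivial holonomy, or is a fibration, then Abel's theorem holds.}\\
(2) {\em If $\F$ has neither holonomy nor compact leaves and $\Lambda$ is Diophantine, then Abel's theorem holds.}\\
(3) {\em Let $\F$ have neither holonomy nor compact leaves, and let $\Lambda$ be Liouville. If $\F$ is defined by a smooth closed $1$-form, or if $\Lambda$ has rank two, then there is a divisor which satisfies} (A) {\em and is not principal.}

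\pf If $\db A$ is closed, Abel's theorem holds by Proposition 1.6. So (1) and (2) follow from Theorems 3.2.1 and 3.3.1.

Suppose that $\db A$ is not closed. By Theorem 3.2.1, $\F$ is without holonomy, so Section 4 applies. The set
$$P=\{\alpha_w\mid w:M\to\mathbb{C}^\times\mbox{ smooth}\}$$
is a countable union of cosets of $\db A$, since $H^1(M;\mathbb{Z})$ is countable. The quotient of the closure of $\db A$ by $\db A$ is a non-zero complex vector space, and so is uncountable. Hence the closure contains an element $\alpha\notin P$.

By Theorem 4.2.2, we have $\alpha=\alpha_u$ for a weak solution $u$ of some divisor $D$. By Proposition 1.6, $D$ satisfies (A). If $D$ had a weak solution $f$ with $\alpha_f=0$, then $w=u/f$ would extend to a smooth map $M\to\mathbb{C}^\times$ with $\alpha_w=\alpha$. This contradicts $\alpha\notin P$. So Abel's theorem fails. This proves the equivalence, and (3) follows from Theorem 3.3.3. $\Box$

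\hd{Corollary 5.2.} {\em If $b_1(M)\le1$, then Abel's theorem holds for every $\F$ without compact leaves. In particular, it holds for every taut $\F$ on a rational homology sphere.}

\pf A foliation with neither holonomy nor compact leaves gives a surjection $\pi_1(M)\to\Lambda$, and hence $b_1(M)\ge2$. So Theorem 5.1 (1) applies. A compact leaf of a taut, transversely oriented foliation is non-zero in $H_2(M;\mathbb{Q})$, so there is no such leaf in a rational homology sphere. $\Box$

\medskip
Finally, consider a $3$-dimensional foliated dynamical system whose flow is everywhere transverse to $\F$ and maps leaves to leaves. By [KMNT; Lemma 1.10], $\F$ is then defined by a smooth closed $1$-form. The reciprocity law of [KMNT] concerns meromorphic functions whose zeros and poles are closed orbits. When the period group is cyclic or Diophantine, the next corollary tells exactly which sums of closed orbits are divisors of such functions.

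\hd{Corollary 5.3.} {\em Let $\F$ be defined by a smooth closed $1$-form, and give the leaves any smooth family of complex structures. Then Abel's theorem holds if and only if the group of periods is cyclic or Diophantine.}

\pf If the group of periods is cyclic, $\F$ is a fibration. Otherwise $\F$ has neither holonomy nor compact leaves. The assertion follows from Theorem 5.1. $\Box$

\begin{flushleft}
{\bf References}\\
{[Ad]} M. Adachi, On the ampleness of positive CR line bundles over Levi-flat manifolds, Publ. Res. Inst. Math. Sci. {\bf 50} (2014), 153--167.\\
{[AK]} J. A. \'Alvarez L\'opez, Y. A. Kordyukov, Long time behavior of leafwise heat flow for Riemannian foliations, Compositio Math. {\bf 125} (2001), 129--153.\\
{[ADLN]} G. Ara\'ujo, P. L. Dattori da Silva, B. de Lessa Victor, V. Novelli, Global properties of the differential complex associated to closed, nonsingular $1$-forms on compact manifolds, arXiv:2606.26310.\\
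{[AvK]} A. Avila, A. Kocsard, Cohomological equations and invariant distributions for minimal circle diffeomorphisms, Duke Math. J. {\bf 158} (2011), 501--536.\\
{[BS]} H. P. Boas, E. J. Straube, De Rham cohomology of manifolds containing the points of infinite type, and Sobolev estimates for the $\db$-Neumann problem, J. Geom. Anal. {\bf 3} (1993), 225--235.\\
{[Ca]} A. Candel, The harmonic measures of Lucy Garnett, Adv. Math. {\bf 176} (2003), 187--247.\\
{[CC]} A. Candel, L. Conlon, Foliations I, Graduate Studies in Mathematics {\bf 23}, Amer. Math. Soc., 2000.\\
{[Dn]} C. Deninger, Arithmetic geometry and analysis on foliated spaces, arXiv:math/0505354.\\
{[De]} B. Deroin, Laminations dans les espaces projectifs complexes, J. Inst. Math. Jussieu {\bf 7} (2008), 67--91.\\
{[DD]} B. Deroin, C. Dupont, Topology and dynamics of laminations in surfaces of general type, J. Amer. Math. Soc. {\bf 29} (2016), 495--535.\\
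{[DK]} B. Deroin, V. Kleptsyn, Random conformal dynamical systems, Geom. Funct. Anal. {\bf 17} (2007), 1043--1105.\\
{[ES]} A. El Kacimi Alaoui, J. Slim\`ene, Cohomologie de Dolbeault le long des feuilles de certains feuilletages complexes, Ann. Inst. Fourier {\bf 60} (2010), 727--757.\\
{[FK]} B. Fayad, K. Khanin, Smooth linearization of commuting circle diffeomorphisms, Ann. of Math. {\bf 170} (2009), 961--980.\\
{[Fo]} O. Forster, Lectures on Riemann surfaces, Graduate Texts in Mathematics {\bf 81}, Springer, 1981.\\
{[Ga]} L. Garnett, Foliations, the ergodic theorem and Brownian motion, J. Funct. Anal. {\bf 51} (1983), 285--311.\\
{[Gh]} \'E. Ghys, Laminations par surfaces de Riemann, In: Dynamique et g\'eom\'etrie complexes, Panor. Synth\`eses {\bf 8}, Soc. Math. France, 1999, 49--95.\\
{[HH]} G. Hector, U. Hirsch, Introduction to the geometry of foliations, Part B, Vieweg, 1983.\\
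{[KMNT]} J. Kim, M. Morishita, T. Noda, Y. Terashima, On $3$-dimensional foliated dynamical systems and Hilbert type reciprocity law, arXiv preprint, 2019.\\
{[KN]} J. J. Kohn, L. Nirenberg, Non-coercive boundary value problems, Comm. Pure Appl. Math. {\bf 18} (1965), 443--492.\\
{[Na]} A. Navas, Sur les rapprochements par conjugaison en dimension 1 et classe $C^1$, Compositio Math. {\bf 150} (2014), 1183--1195.\\
{[OS]} T. Ohsawa, N. Sibony, K\"ahler identity on Levi flat manifolds and application to the embedding, Nagoya Math. J. {\bf 158} (2000), 87--93.\\
{[Sa]} R. Sacksteder, Foliations and pseudogroups, Amer. J. Math. {\bf 87} (1965), 79--102.\\
{[Y]} J.-C. Yoccoz, Conjugaison diff\'erentiable des diff\'eomorphismes du cercle dont le nombre de rotation v\'erifie une condition diophantienne, Ann. Sci. \'Ecole Norm. Sup. {\bf 17} (1984), 333--359.\\
{[Z]} J. Zung, Reeb flows transverse to foliations, Geom. Topol. {\bf 28} (2024).\\
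\end{flushleft}

\end{document}
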